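\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathrm{Reali}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bs}{b_{\mathrm{sign}}}
\newcommand{\bc}{b_{\mathrm{cl}}}

\begin{document}
\title[Sharp multi-degree bounds]{Sharp multi-degree bounds on the Betti numbers of semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

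\begin{abstract}
We bound the Betti numbers of sign conditions and of closed semi-algebraic sets by explicit sums of mixed volumes of Newton polytopes. The polynomials are arbitrary, and so is the field of coefficients. The bounds have the exact leading term, modulo $2$, as any $s$ full-dimensional polytopes in $\R^k$ are dilated. This holds for every $s$ in the case of sign conditions, and for $s\ge 8k$ in the case of closed sets. For a fixed multi-degree we also find the exact leading terms as $s\to\infty$. In particular, the factor $p^{3k}$ in the multi-degree bounds of Basu and Rizzie is replaced by a multinomial coefficient, which is optimal up to $2^{O(k)}$ uniformly in all parameters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a semi-algebraic set $S\subset\R^k$ and a field $\F$, put $b_i(S,\F)=\dim H_i(S,\F)$ and $b(S,\F)=\sum_i b_i(S,\F)$. We work over the real numbers. The results pass to every real closed field by Hardt triviality and the transfer principle.

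\subsection{Background}
Ole\u{\i}nik and Petrovski\u{\i} \cite{OP}, Thom \cite{T} and Milnor \cite{M} found how fast the Betti numbers of a real variety can grow with the degree. Basu, Pollack and Roy \cite{BPR05} did the same for sign conditions and closed semi-algebraic sets. Basu and Rizzie \cite{BR} then allowed each block of variables, and each polynomial, to have its own degree.

These bounds do not have the right leading coefficients. One reason is that a degenerate family must first be perturbed, and each polynomial is replaced by several. This costs a factor exponential in the dimension. As pointed out in \cite{BPR09}, one cannot simply assume the family to be generic, since a perturbation may lower the Betti numbers.

We show that degeneracy costs nothing in the leading term, and we construct families that attain this term. This gives the sharp form of the multi-degree bounds \cite[Theorems 13 and 15]{BR} on total Betti numbers, for general Newton polytopes. For varieties, the subject of \cite[Theorems 12 and 14]{BR}, we determine the maximum up to a factor $2^{O(k)}$. The cases where the exact constant remains unknown are listed in \S\ref{sec:open}.

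\subsection{Prior results}
\begin{notation}
Let $\cP=(P_1,\dots,P_s)$ be polynomials in $\R[X_1,\dots,X_k]$. For $\sigma\in\{0,1,-1\}^s$, let $\RR(\sigma)$ be the set of points where each $P_j$ has sign $\sigma_j$. A set is \emph{$\cP$-closed} if it is obtained from the sets $\{P_j\ge0\}$ and $\{P_j\le0\}$ by unions and intersections.

Suppose the variables are divided into blocks of sizes $k_1,\dots,k_p$. A polynomial has \emph{multi-degree at most} $\dd=(d_1,\dots,d_p)$ if its degree in the $i$-th block is at most $d_i$ for each $i$.
\end{notation}

\begin{theorem}[\cite{BPR05,BPR09}]\label{thm:BPR}
If every $P_j$ has degree at most $d$, then
\[
\sum_\sigma b_i(\RR(\sigma),\Z_2)\le\sum_{c=0}^{k-i}4^c\binom sc d(2d-1)^{k-1}.
\]
For fixed $k$ and $d$, the maximum of $\sum_\sigma b_0(\RR(\sigma),\Z_2)$ is $(2ds)^k/k!+O(s^{k-1})$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 12 and 13]{BR}}]\label{thm:BR}
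Let every $P_j$ have multi-degree at most $\dd$, with all $d_i\ge2$, and put $E=p^{3k}d_1^{k_1}\cdots d_p^{k_p}$. If $V$ is the set of common zeros of $\cP$ and $S$ is $\cP$-closed, then
\[
b(V,\Z_2)\le O(1)^kE,\qquad b(S,\Z_2)\le O(1)^ks^kE,
\]
and $\sum_\sigma b_i(\RR(\sigma),\Z_2)\le O(1)^ks^{k-i}E$.
\end{theorem}

Newton polytopes were used to bound the number of connected components in \cite{BLR,Ro}. More recent work treats sets lying on a fixed variety \cite{BLT} and varieties over algebraically closed fields \cite{WZ}. On the side of constructions, Itenberg and Viro \cite{IV} produced asymptotically maximal projective hypersurfaces. Bertrand \cite{Bert} extended this to toric hypersurfaces, and to complete intersections with homothetic Newton polytopes. For the semi-algebraic quantities in Theorems \ref{thm:BPR} and \ref{thm:BR} with arbitrary $s$ and $k$, we know of no earlier determination of the leading term in the degrees, even when $p=1$.

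The results are stated in \S\ref{sec:main}. Section \ref{sec:prelim} collects the known facts that we use, and \S\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Betti numbers of sets defined by polynomials with given Newton polytopes}
\begin{notation}
Let $\bD=(\Delta_1,\dots,\Delta_s)$ be lattice polytopes in $\R_{\ge0}^k$, each containing the origin. We say that $\cP$ is \emph{supported in} $\bD$ if the exponents of $P_j$ lie in $\Delta_j$ for each $j$. Taking maxima over all such $\cP$, put
\[
\bs(\bD,\F)=\max\sum_\sigma b(\RR(\sigma),\F),\qquad
\bc(\bD,\F)=\max_{S\ \cP\text{-closed}}b(S,\F).
\]
Let $\Sigma_n\subset\R^n$ be the standard simplex. A set $\Delta\subset\R^k_{\ge0}$ is \emph{down-closed} if $0\le a'\le a\in\Delta$ (coordinatewise) implies $a'\in\Delta$. Put $\Delta_0=\Sigma_k$ if all the $\Delta_j$ are down-closed, and $\Delta_0=2\Sigma_k$ otherwise. The mixed volumes $\bD^\alpha$ are defined by
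\begin{equation}\label{eq:mv}
\vol(t_0\Delta_0+\dots+t_s\Delta_s)=\sum_{\alpha\in\N^{s+1},\ |\alpha|=k}\frac{t^\alpha}{\alpha!}\,\bD^\alpha .
\end{equation}
An index $\alpha\in\N^s$ is understood to have $\alpha_0=0$. Let $J(\alpha)=\{j\ge1:\alpha_j>0\}$ and $c(\alpha)=|J(\alpha)|$. For $J\subset\{1,\dots,s\}$ and $c\ge1$, put
\[
N_J=\sum_{\substack{\alpha\in\N^{s+1},\ |\alpha|=k\\ J(\alpha)=J}}\bD^\alpha,
\qquad \beta_c=\binom{c-1}{\lfloor (c-1)/2\rfloor},\qquad \beta_0=1 .
\]
Note that $N_J=0$ if $|J|>k$.
\end{notation}

\begin{theorem}\label{thm:upper}
Let $\cP$ be supported in $\bD$, and let $\F$ be any field.
\begin{enumerate}
\item We have
\[
\sum_\sigma b(\RR(\sigma),\F)\le\sum_J2^{|J|}N_J,\qquad
\sum_\sigma b_i(\RR(\sigma),\F)\le\sum_{|J|\le k-i}2^{|J|}N_J .
\]
\item If $S$ is $\cP$-closed, then $b(S,\F)\le\sum_J\beta_{|J|}N_J$.
\item If $S$ is defined by a conjunction of equations and weak inequalities on $\cP$, then $b(S,\F)\le\sum_JN_J$.
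\end{enumerate}
\end{theorem}

The next theorem shows that the weights $2^{|J|}$ and $\beta_{|J|}$ are the correct ones.

\begin{theorem}\label{thm:sharp}
Fix $\bD$ with every $\Delta_j$ of dimension $k$. For positive integers $t_j$, let $t\bD=(t_1\Delta_1,\dots,t_s\Delta_s)$. The following hold as $\min_jt_j\to\infty$, with sums over $\alpha\in\N^s$, $|\alpha|=k$.
\begin{enumerate}
\item For all $k$ and $s$,
\[
\bs(t\bD,\Z_2)\sim\sum_\alpha2^{c(\alpha)}t^\alpha\bD^\alpha .
\]
\item If $s\ge8k$ or $\min(k,s)\le2$, then
\[
\bc(t\bD,\Z_2)\sim\sum_\alpha\beta_{c(\alpha)}t^\alpha\bD^\alpha .
\]
For all $k$ and $s$, the ratio of the left side to the right side lies between $1/\lceil\min(k,s)/2\rceil-o(1)$ and $1+o(1)$.
\end{enumerate}
\end{theorem}

\subsection{Betti numbers of sets defined by polynomials of bounded multi-degrees}
Multi-degree at most $\dd_j=(d_{j1},\dots,d_{jp})$ corresponds to the down-closed polytope $\Delta_j=\prod_id_{ji}\Sigma_{k_i}$. Put $L_j=\sum_id_{ji}z_i$. By \eqref{eq:mv}, for $\alpha\in\N^s$,
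\begin{equation}\label{eq:bezout}
\bD^\alpha=[z_1^{k_1}\cdots z_p^{k_p}]\ L_1^{\alpha_1}\cdots L_s^{\alpha_s}.
\end{equation}
Thus, for the multi-degrees $t_j\dd_j$, the leading term in Theorem \ref{thm:sharp}(1) is
\[
[z_1^{k_1}\cdots z_p^{k_p}]\ \prod_{j=1}^s\frac{1+t_jL_j}{1-t_jL_j}.
\]

\begin{remark}
For $s$ polynomials of total degree $d\to\infty$, this term is $d^k$ times the number of points of $\Z^s$ of $\ell^1$-norm $k$. For $s=k=2$ it is $8d^2$, whereas Theorem \ref{thm:BPR} gives about $50d^2$ for $b_0$ alone.
\end{remark}

\begin{theorem}\label{thm:multi}
Let every $P_j$ have multi-degree at most $\dd$, with all $d_i\ge1$, and let $\bD$ be the corresponding tuple. Let $\F$ be any field, and put
\[
D=\binom{k}{k_1,\dots,k_p}d_1^{k_1}\cdots d_p^{k_p}.
\]
\begin{enumerate}
\item For every $i$ and every $\cP$-closed $S$,
\begin{align*}
\sum_\sigma b_i(\RR(\sigma),\F)&\le D\sum_{c=0}^{k-i}2^c\binom sc\binom kc,\\
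b(S,\F)&\le D\sum_{c=0}^k\beta_c\binom sc\binom kc .
\end{align*}
\item If all $d_i\ge2$, then $\bs(\bD,\F)$ and $\bc(\bD,\F)$ both lie between $12^{-k}\binom{s+k}kD$ and $2^k\binom{s+k}kD$.
\item For fixed blocks and fixed $\dd$, as $s\to\infty$,
\[
\bs(\bD,\F)=\frac{2^kD}{k!}s^k+O(s^{k-1}),\qquad
\bc(\bD,\F)=\frac{\beta_kD}{k!}s^k+O(s^{k-1}).
\]
\end{enumerate}
\end{theorem}

The multinomial coefficient in $D$ is at most $p^k$. For $p=1$, the first formula in (3) follows, modulo $2$, from Theorem \ref{thm:BPR}.

\subsection{Betti numbers of varieties defined by polynomials with different multi-degrees}
\begin{theorem}\label{thm:var}
Let $P_j$ have multi-degree at most $\dd_j$, with all $d_{ji}\ge1$. Let $V$ be the set of common real zeros of $\cP$, and let $M$ be the largest of the numbers \eqref{eq:bezout} with $|\alpha|=k$. For every field $\F$ and every $s$,
\[
b(V,\F)\le2(2e)^kM .
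\]
If all the $\dd_j$ are equal, then $M=D$ and $b(V,\F)\le2^{k+1}D$. Conversely, if all $d_{ji}\ge2$, some such $V$ is a finite set with at least $3^{-k}M$ points.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BR}, Theorems 14 and 15 are written in terms of numbers equal to $\bD^\alpha/\alpha!$. The factors $\alpha!$ have to be restored there. Indeed, by Theorem \ref{thm:var}, one polynomial of degree $d\ge2$ in each variable can have $3^{-k}k!\,d^k$ isolated zeros.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Real algebraic preliminaries}
A statement holds \emph{for $0<\eps_1\ll\dots\ll\eps_c\ll1$} if it holds once $\eps_c$ is small enough, $\eps_{c-1}$ is small enough in terms of $\eps_c$, and so on.

Order $\Q^c$ lexicographically, so that the standard basis satisfies $e_1>\dots>e_c>0$. Let $K$ be the field of Hahn series $\sum_{a\in\Q^c}c_a\eps^a$ with real coefficients and well-ordered support. It is real closed, and its algebraic closure $\overline K$ consists of the series with complex coefficients. The sign of a series is the sign of the coefficient of its least exponent. By quantifier elimination, a first-order statement with real parameters that is true of the elements $\eps_j=\eps^{e_j}$ of $K$ holds for real $0<\eps_1\ll\dots\ll\eps_c\ll1$.

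We use two standard consequences of Hardt triviality (see \cite{BPRbook}, in particular Lemma 16.17).
\begin{itemize}
\item[(H1)] Let $f$ be a continuous semi-algebraic function on a semi-algebraic set $A$. Then $A\cap\{f\ge\delta\}$ is homotopy equivalent to $A\cap\{f>0\}$ for small $\delta>0$, and $A\cap\{f\le R\}$ is homotopy equivalent to $A$ for large $R$.
\item[(H2)] Let $(A_\eps)_{\eps>0}$ be a semi-algebraic family of compact sets that shrink as $\eps\to0$. For small $\eps$, the set $A_\eps$ has the homology of the intersection of the family.
\end{itemize}

\subsection{Topological preliminaries}
For a simplicial complex $\mathcal K$, let $\tilde b(\mathcal K)$ be the sum of its reduced Betti numbers. Thus $\tilde b(\{\emptyset\})=1$.

\begin{theorem}[Bj\"orner and Kalai \cite{BK}]\label{thm:BK}
If $\mathcal K$ has at most $c$ vertices, then $\tilde b(\mathcal K)\le\beta_c$ over every field.
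\end{theorem}

\begin{theorem}[Itenberg and Viro \cite{IV}]\label{thm:IV}
For each fixed $n$ there are nonsingular hypersurfaces $X_m\subset\R\mathbb P^n$ of degree $m$ with $b(X_m,\Z_2)=m^n+O(m^{n-1})$.
\end{theorem}

\subsection{Mixed volume}\label{sec:mixed}
Mixed volumes are nonnegative, and monotone in each argument. With the normalization \eqref{eq:mv}, Bernstein's theorem \cite{Be} states that $n$ polynomials have at most as many isolated common zeros in $(\C^*)^n$ as the mixed volume of their Newton polytopes.

We also need fine mixed subdivisions \cite{HS}. Give the vertices $a$ of each $\Delta_j$ generic heights $\omega_j(a)$, and put $\varphi_j(\xi)=\max_a(\langle a,\xi\rangle-\omega_j(a))$. Finitely many points $\xi_\nu$ have the property that the subdifferentials $F_{\nu,j}=\partial\varphi_j(\xi_\nu)\subset\Delta_j$ have a $k$-dimensional Minkowski sum. At each of these points the $F_{\nu,j}$ are lattice simplices whose dimensions add up to $k$. Calling $(\dim F_{\nu,j})_j$ the type of $\nu$, one has
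\begin{equation}\label{eq:cells}
\bD^\alpha=\alpha!\sum_{\nu\text{ of type }\alpha}\vol(F_{\nu,1}+\dots+F_{\nu,s}),\qquad \alpha\in\N^s .
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Summary of the methods}
For the upper bounds we thicken each equation $P_j=0$ to $|P_j|\le\eps_j$, as in \cite{BPR05}, and apply Morse theory. An intersection of $c$ hypersurfaces is thereby replaced by $2^c$ intersections. However, only critical points whose Lagrange multipliers have prescribed signs affect the homology. The main new point, Lemma \ref{lem:key}, is that all $2^c$ real intersections together carry no more such points than the generic bound for a single complex intersection.

For the lower bounds we glue products of the hypersurfaces of Theorem \ref{thm:IV} along a mixed subdivision. The gluing is a form of Viro's patchworking (compare \cite{St,Bert}), and the rank $\rho$ below plays the role of the cycles and axes of \cite{IV}. Mixed cells need not be unimodular. We overcome this by placing the factors of each product at different scales.

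\subsection{Counting critical points}
Fix $\cP$ supported in $\bD$, and let $\Bbbk\subset\R$ be the field generated by its coefficients. Fix $u\in\R^k$ with coordinates algebraically independent over $\Bbbk$. Put
\[
\phi(x)=\tfrac12\sum_i(x_i-u_i)^2,\qquad B_R=\{x\in\R^k:\phi(x)\le R\}.
\]
The critical points of $\phi$ on a regular level set of $P_J=(P_j)_{j\in J}$ are given by
\begin{equation}\label{eq:lag}
x-\sum_{j\in J}\lambda_j\nabla P_j(x)=u,\qquad P_J(x)=y .
\end{equation}

\begin{lemma}\label{lem:generic}
There is a nonzero polynomial $G_J\in\R[Y_j:j\in J]$ with the following property. If $y\in\C^J$ and $G_J(y)\ne0$, then $y$ is a regular value of $P_J$, and \eqref{eq:lag} has at most $N_J$ complex solutions $(x,\lambda)$. These solutions are nondegenerate and have no zero coordinate.
\end{lemma}

\begin{proof}
Let $c=|J|$. The left sides of \eqref{eq:lag} define a polynomial self-map of $\C^{k+c}$. Its critical values, the images of the coordinate hyperplanes, and the pairs whose second component is a critical value of $P_J$ all lie in a hypersurface defined over $\Bbbk$. Substituting $u$ into the equation of this hypersurface gives a nonzero polynomial $G_J$.

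It remains to count the solutions. The polynomial $P_j-y_j$ is supported in $\Delta_j\times\{0\}$. Let $C$ be the convex hull of $\Delta_0\times\{0\}$ and the sets $\Delta_j\times\{e_j\}$, $j\in J$. In the down-closed case the first $k$ equations are supported in $C$. In general this is true after multiplying the $i$-th equation by $x_i$. So Bernstein's bound is $k!$ times the coefficient of $\prod_{j\in J}\tau_j$ in
\[
\vol_{k+c}\Big(C+\sum_{j\in J}\tau_j(\Delta_j\times\{0\})\Big)
=\int_{\Sigma_c}\vol_k\Big((1-|\mu|)\Delta_0+\sum_{j\in J}(\mu_j+\tau_j)\Delta_j\Big)d\mu .
\]
By \eqref{eq:mv}, that coefficient is
\[
\sum_{J(\alpha)=J}\bD^\alpha\int_{\Sigma_c}\frac{(1-|\mu|)^{\alpha_0}}{\alpha_0!}\prod_{j\in J}\frac{\mu_j^{\alpha_j-1}}{(\alpha_j-1)!}\,d\mu .
\]
Each of these Dirichlet integrals equals $1/k!$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $J=\{1,\dots,c\}$, $R>0$ and $\eta\in\{\pm1\}^c$. For $0<\eps_1\ll\dots\ll\eps_c\ll1$, there are at most $N_J$ real solutions $(x,\lambda,y)$ of \eqref{eq:lag} such that
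\[
x\in B_R,\qquad |y_j|=\eps_j,\qquad \operatorname{sign}(\lambda_jy_j)=\eta_j\quad(j\in J).
\]
\end{lemma}

\begin{proof}
It suffices to prove this in the Hahn field $K$. Call the solutions to be counted \emph{good}. Let $\mathcal F$ be the set of solutions $(x,\lambda)$ over $\overline K$ with $y=(\eps_1,\dots,\eps_c)$. Lemma \ref{lem:generic} transfers to $\overline K$ and gives $|\mathcal F|\le N_J$.

Each character $\chi:\Q^c\to\C^*$ defines a $\C$-automorphism $\sum c_a\eps^a\mapsto\sum c_a\chi(a)\eps^a$ of $\overline K$. Hence the characters act on the solutions of \eqref{eq:lag} with $y$ variable. We show that each orbit contains at most as many good solutions as elements of $\mathcal F$.

\emph{Step 1: the orbit.} Let $z=(x,\lambda)$ be good, and let $\Gamma\subset\Q^c$ be the group generated by the exponents occurring in $z$. Since $P_j(x)=\pm\eps_j$, we have $\Z^c\subset\Gamma$. Every character of $\Gamma$ extends to $\Q^c$, so the orbit of $z$ is in bijection with the characters of $\Gamma$. The point $\chi z$ lies in $\mathcal F$ exactly when $\chi(e_j)=\operatorname{sign}y_j$ for all $j$. These characters form a coset of the character group of $\Gamma/\Z^c$. As $\mathcal F$ is finite, $\Gamma/\Z^c$ is finite, and the orbit meets $\mathcal F$ in exactly $[\Gamma:\Z^c]$ points.

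\emph{Step 2: the leading exponents of $\lambda_jy_j$.} Put $f=\phi(x)\in K$. If $\partial$ is a derivation of $K$ vanishing on $\Bbbk$, then \eqref{eq:lag} gives
\[
\partial f=\sum_{j\in J}\lambda_j\,\partial y_j-\langle x-u,\partial u\rangle .
\]
We use two kinds of derivations. Let $\theta_j$ multiply the term of exponent $a$ by the $j$-th coordinate of $a$. Next, choose a derivation of $\R$ over $\Bbbk$ that sends $u_i$ to $1$ and the other coordinates of $u$ to $0$, and let $\partial_i$ apply it to every coefficient. Then
\[
\theta_jf=\lambda_jy_j,\qquad \partial_if=u_i-x_i .
\]
By the second identity, every nonzero exponent of $x$ is an exponent of $f$. Since $x\in B_R$, all exponents of $x$ and of $f$ are $\ge0$.

Since $P_j(x)=\pm\eps_j$, the vector $e_j$ is a sum of exponents of $x$. One of the summands has nonzero $j$-th coordinate. This summand is at most $e_j$, and it occurs in $f$, hence in $\theta_jf$. Therefore the least exponent $a_j\in\Gamma$ of $\lambda_jy_j=\theta_jf$ satisfies
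\[
0<a_j\le e_j,
\]
and its $j$-th coordinate is nonzero. In the lexicographic order this forces the first $j-1$ coordinates of $a_j$ to vanish, and the $j$-th to lie in $(0,1]$. Hence $0<\det(a_1,\dots,a_c)\le1$. The group $\Gamma'$ generated by the $a_j$ thus satisfies
\[
[\Gamma:\Gamma']=\det(a_1,\dots,a_c)\,[\Gamma:\Z^c]\le[\Gamma:\Z^c].
\]

\emph{Step 3: the good points of the orbit.} Suppose that $\chi z$ is good. Then $\chi(e_j)=\pm1$ for all $j$, so $|\chi|=1$ on $\Q^c$. The action of $\chi$ multiplies the leading coefficient of $\lambda_jy_j$ by $\chi(a_j)$, and the result is real with the same sign. So $\chi(a_j)=1$ for all $j$, and $\chi$ is trivial on $\Gamma'$. The orbit therefore has at most $[\Gamma:\Gamma']\le[\Gamma:\Z^c]$ good points.
\end{proof}

Call $\gamma\in\R^s_{>0}$ \emph{regular} if $G_J(y)\ne0$ for every $J$ and every real $y$ with $|y_j|=\gamma_j$, $j\in J$. Then the hypersurfaces $P_j=\pm\gamma_j$ cross normally and define a Whitney stratification of $\R^k$. For $x\in\R^k$, put $J_x=\{j:|P_j(x)|=\gamma_j\}$.

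\begin{lemma}\label{lem:morse}
Let $\gamma$ be regular, let $\kappa\in\{\pm1\}^s$, and put $w_j=\kappa_j(|P_j|-\gamma_j)$. Let $A$ be a closed union of strata. Suppose that near each $x\in A$ it is given by the condition $\{j\in J_x:w_j>0\}\in\mathcal K_x$, where $\mathcal K_x$ is a simplicial complex on a subset of $J_x$.

Call $x\in A\cap B_R$ \emph{active} if it is a critical point of $\phi$ on its stratum and its multipliers satisfy $\kappa_j\lambda_jP_j(x)<0$ for all $j\in J_x$. Then
\[
b(A\cap B_R,\F)\le\sum_{x\text{ active}}\tilde b(\mathcal K_x).
\]
If every $\mathcal K_x$ is $\{\emptyset\}$, then $b_i(A\cap B_R,\F)$ is at most the number of active points with $|J_x|\le k-i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generic}, the critical points of $\phi$ on the strata are nondegenerate and have nonzero multipliers. So stratified Morse theory \cite[Part I]{GM} applies to the proper function $\phi|_A$. Equal critical values can be separated by a small perturbation that is constant near each critical point. The Morse data at $x$ is the product of the tangential data, whose index is at most $k-|J_x|$, and the normal data.

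Use the $w_j$, $j\in J_x$, as coordinates on a normal slice. There $A$ is the cone $C=\{w:\{j:w_j>0\}\in\mathcal K_x\}$. The differential of $\phi$ is $\phi_0=\sum\mu_jw_j$, where $\mu_j=\kappa_j\lambda_j\operatorname{sign}P_j(x)$. The homology of the normal data is the reduced homology of $C^-=C\cap\{\phi_0<0\}$, shifted by one.

If some $\mu_j>0$, then $C^-$ is star-shaped about $-e_j$, and $x$ contributes nothing. Otherwise $x$ is active. Raising the negative coordinates linearly to $0$ then retracts $C^-$ onto
\[
\{w\ge0:\ w\ne0,\ \{j:w_j>0\}\in\mathcal K_x\},
\]
which is homotopy equivalent to $\mathcal K_x$. So $x$ contributes $\tilde b(\mathcal K_x)$. If $\mathcal K_x=\{\emptyset\}$, it contributes in the degree equal to the tangential index.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Choose $R$ large, and then
\[
0<\eps_1\ll\dots\ll\eps_s\ll\delta_1\ll\dots\ll\delta_s\ll1 .
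\]
Every vector $\gamma$ with $\gamma_j\in\{\eps_j,\delta_j\}$ is regular. After reordering, Lemma \ref{lem:key} applies to each of its subvectors.

(1) Define $A_\sigma$ by $|P_j|\le\eps_j$ when $\sigma_j=0$, and $\sigma_jP_j\ge\delta_j$ otherwise. These sets are pairwise disjoint. Let the parameters tend to $0$ one at a time, starting with the smallest. By (H2) and (H1), $A_\sigma\cap B_R$ has the homology of $\RR(\sigma)$.

Apply Lemma \ref{lem:morse} to $A_\sigma$, with $(\gamma_j,\kappa_j)=(\eps_j,1)$ when $\sigma_j=0$ and $(\gamma_j,\kappa_j)=(\delta_j,-1)$ otherwise. Every $\mathcal K_x$ is $\{\emptyset\}$. Fix $J_0\subset J$, and consider the active points of all the $A_\sigma$ for which $J_x=J$ and $J_0=\{j\in J:\sigma_j=0\}$. They satisfy
\[
|y_j|=\eps_j,\ \ \lambda_jy_j<0\quad(j\in J_0),\qquad
|y_j|=\delta_j,\ \ \lambda_jy_j>0\quad(j\in J\setminus J_0).
\]
By Lemma \ref{lem:key} there are at most $N_J$ of them, and each lies in only one $A_\sigma$. Summing over $J$ and its $2^{|J|}$ subsets $J_0$ gives both inequalities.

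(2) In a formula for $S$, replace $P_j\ge0$ by $P_j\ge-\eps_j$, and $P_j\le0$ by $P_j\le\eps_j$. This gives a set $A$, and $A\cap B_R$ has the homology of $S$ by (H2) and (H1). Take $\gamma=\eps$ and all $\kappa_j=1$. Near $x\in A$, each atom is either constant or equivalent to $w_j\le0$ for some $j\in J_x$. The formula has no negations, so the hypothesis of Lemma \ref{lem:morse} holds. By Lemma \ref{lem:key}, at most $N_J$ active points have $J_x=J$. By Theorem \ref{thm:BK}, each contributes at most $\beta_{|J|}$.

(3) In this case each $\mathcal K_x$ is a simplex or $\{\emptyset\}$, so $\tilde b(\mathcal K_x)\le1$. \qed

\subsection{Local models}
From here to the end of \S\ref{sec:proofsharp}, homology is taken with coefficients in $\Z_2$. For semi-algebraic sets $A,B\subset\R^k$ with $B$ compact, let
\[
\rho(A,B)=\operatorname{rank}\big(H_*(A\cap B)\to H_*(A\cap B,A\cap\partial B)\big).
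\]
By the exact sequence of the pair, $\rho(A,B)\ge b(A\cap B)-b(A\cap\partial B)$. By the K\"unneth formula, $\rho$ is multiplicative under products. If the sets $B_\nu$ are disjoint, then
\begin{equation}\label{eq:add}
b(A)\ge\sum_\nu\rho(A,B_\nu).
\end{equation}
Indeed, by excision the direct sum of the maps defining the $\rho(A,B_\nu)$ factors through $H_*(A)$.

\begin{lemma}\label{lem:block}
Fix $n\ge1$. For each $m$ there are a polynomial $q=q_{n,m}$ of degree at most $m$ and a closed ball $B=B_{n,m}\subset\R^n$ such that $0$ is a regular value of $q$ and of $q|_{\partial B}$, and both
\[
\rho(\{q=0\},B)\qquad\text{and}\qquad\rho(\{q>0\},B)+\rho(\{q<0\},B)
\]
are at least $m^n-O(m^{n-1})$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, take $X_m$ from Theorem \ref{thm:IV} and a hyperplane $H$ transverse to it. Let $q$ be an equation of $X_m\setminus H\subset\R^n$. By Lefschetz duality and the Smith inequality,
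\[
b(X_m\setminus H)\ge b(X_m)-b(X_m\cap H)\ge m^n-O(m^{n-1}).
\]
For a large ball $B$, the same lower bound holds for $\{q=0\}\cap B$. The Mayer--Vietoris sequence then gives it for $b(\{q\ge0\}\cap B)+b(\{q\le0\}\cap B)$. By transversality, these weak inequalities may be made strict.

Under stereographic projection from a point where $q\ne0$, the sign of $q$ on $\partial B$ becomes the sign of a polynomial of degree at most $2m$ in $n-1$ variables. By Theorem \ref{thm:upper}(1), the three sign sets on $\partial B$ have total Betti number $O(m^{n-1})$. Subtracting these boundary terms finishes the proof.
\end{proof}

The next lemma is a relative version, modulo $2$, of one summand in the splitting of polyhedral products \cite{BBCG}.

\begin{lemma}\label{lem:product}
Let $(q_j,B_j)$, $1\le j\le c$, be as in Lemma \ref{lem:block}, in separate sets of variables. Suppose that $\rho_j=\rho(\{q_j=0\},B_j)\ge1$. Let $A$ be the set where at least $\ell$ of the $q_j$ vanish, with $1\le\ell\le c$. Then
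\[
\rho\Big(A,\prod_jB_j\Big)\ge\binom{c-1}{\ell-1}\prod_j(\rho_j-1).
\]
\end{lemma}

\begin{proof}
Triangulate $B_j$ compatibly with $\partial B_j$ and $Z_j=\{q_j=0\}\cap B_j$. Choose $\rho_j-1$ homogeneous reduced cycles $z_a$ of $Z_j$ that are independent in $H_*(Z_j,\partial Z_j)$. Choose chains $z'_a$ of $B_j$ with $\partial z'_a=z_a$, and relative cocycles $\zeta_a$ of $(Z_j,\partial Z_j)$ dual to the $z_a$. Extend the $\zeta_a$ by zero to cochains of $(B_j,\partial B_j)$.

Let $E_j$ be the span of the $z_a$, and $E'_j$ the span of the $z_a$ and $z'_a$. The formula
\[
\pi(y)=\sum_a\big(\zeta_a(y)z_a+\zeta_a(\partial y)z'_a\big)
\]
defines a chain map $C_*(B_j,\partial B_j)\to E'_j$. It sends $C_*(Z_j,\partial Z_j)$ into $E_j$, and it induces an automorphism of the pair $(E'_j,E_j)$.

The cellular complex of $A\cap\prod B_j$ is the sum, over subsets $F$ with $|F|\le c-\ell$, of the subcomplexes $\bigotimes_{j\in F}C_*(B_j)\otimes\bigotimes_{j\notin F}C_*(Z_j)$. The relative complex is obtained in the same way from relative chains. Hence the map defining $\rho$, followed by $\bigotimes\pi$, restricts to an automorphism of
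\[
\sum_{|F|\le c-\ell}\ \bigotimes_{j\in F}E'_j\otimes\bigotimes_{j\notin F}E_j .
\]
This complex is a direct sum of $\prod(\rho_j-1)$ shifted copies of the augmented chain complex of $\{F:|F|\le c-\ell\}$. The homology of each copy has dimension $\binom{c-1}{\ell-1}$.
\end{proof}

\subsection{Gluing the local models}
In this subsection every $\Delta_j$ has dimension $k$.

\begin{definition}
A \emph{packing} of $\bD$ consists of finitely many \emph{sites} $\nu$, distinct vectors $\xi_\nu\in\R^k$, numbers $h_{\nu,j}$, and nonempty compact convex sets $S_{\nu,j}\subset\Delta_j$, such that
\begin{equation}\label{eq:pack}
h_{\nu,j}+\langle a,\xi_{\nu'}-\xi_\nu\rangle\le h_{\nu',j}\qquad\text{for all $\nu,\nu',j$ and $a\in S_{\nu,j}$.}
\end{equation}
It is \emph{strict} if each $S_{\nu,j}$ lies in the interior of $\Delta_j$ and \eqref{eq:pack} is strict for $\nu'\ne\nu$.
\end{definition}

\begin{lemma}\label{lem:pack}
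For every $\eta>0$ there are $r>0$ and a strict packing of $\bD$ with the following properties.
\begin{enumerate}
\item[(a)] Each site $\nu$ has a type $\alpha\in\N^s$, $|\alpha|=k$, and a basis of $\Z^k$ divided into consecutive blocks of sizes $\alpha_1,\dots,\alpha_s$. The coordinates of the $j$-th block map $S_{\nu,j}$ bijectively onto a translate of $r\Sigma_{\alpha_j}$. The coordinates of the later blocks are constant on $S_{\nu,j}$.
\item[(b)] For each $\alpha$, at least $(1-\eta)r^{-k}\bD^\alpha$ sites have type $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, any packing can be made strict by translating its sets and shrinking them by a common factor arbitrarily close to $1$. To see this, take an interior point $o_j$ of $\Delta_j$. Put $\psi_j(\xi)=\langle o_j,\xi\rangle+\theta|\xi|^2$, with $\theta>0$ so small that every $\nabla\psi_j(\xi_\nu)$ is interior to $\Delta_j$. For small $\eta'>0$, replace $S_{\nu,j}$ and $h_{\nu,j}$ by
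\[
(1-\eta')S_{\nu,j}+\eta'\nabla\psi_j(\xi_\nu),\qquad(1-\eta')h_{\nu,j}+\eta'\psi_j(\xi_\nu).
\]
The new packing is strict because $\psi_j$ is strictly convex.

The simplices $F_{\nu,j}$ of \S\ref{sec:mixed} form a packing, with $h_{\nu,j}=\varphi_j(\xi_\nu)$. Make it strict, keeping the same notation. Fix a site $\nu$ of type $\alpha$, and let $V_j$ be the direction space of $F_{\nu,j}$. These spaces are rational, and $\R^k=\bigoplus V_j$. Choose a basis of $\Z^k$ whose first $j$ blocks span $V_1+\dots+V_j$ for each $j$, and let $\pi_j$ be the projection to the $j$-th block. Then $\pi_j$ is injective on $F_{\nu,j}$, and
\[
\vol\Big(\sum_jF_{\nu,j}\Big)=\prod_j\vol_{\alpha_j}(\pi_jF_{\nu,j}).
\]

The hyperplanes $a_i\in r\Z$ and $a_i-a_l\in r\Z$ cut $\R^{\alpha_j}$ into unimodular simplices scaled by $r$. These are the domains of linearity of the convex function
\[
\sum_i\Psi(a_i/r)+\sum_{i<l}\Psi((a_i-a_l)/r),
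\]
where $\Psi$ is the piecewise linear interpolation of $n\mapsto n^2$ on $\Z$. Pull this function back to $F_{\nu,j}$ by $\pi_j$, together with those simplices that lie in $\pi_jF_{\nu,j}$. If $\alpha_j=0$, use the single point and the zero function.

Consider a choice $\kappa$ of one such simplex $S_{\nu\kappa,j}$ for each $j$. Since $\R^k=\bigoplus V_j$, there is a unique vector $\xi_{\nu\kappa}$ such that, for every $j$, the $j$-th function has the form $\langle a,\xi_{\nu\kappa}\rangle-h_{\nu\kappa,j}$ on $S_{\nu\kappa,j}$. Different choices give different vectors. By convexity these data satisfy \eqref{eq:pack} for fixed $\nu$. As $r\to0$, the number of choices is
\[
(1+o(1))\,r^{-k}\alpha!\,\vol\Big(\sum_jF_{\nu,j}\Big).
\]

Now take all pairs $(\nu,\kappa)$ as sites, with vectors $\xi_\nu+\theta\xi_{\nu\kappa}$ and numbers $h_{\nu,j}+\theta h_{\nu\kappa,j}$. For small $\theta>0$ this is a packing, because the first packing was strict. Make it strict in turn, and adjust $r$. A change of basis inside each block gives (a). Equation \eqref{eq:cells} gives (b), provided $r$ is small and both shrinking factors are close to $1$.
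\end{proof}

\begin{proposition}\label{prop:glue}
Fix a packing as in Lemma \ref{lem:pack}. At each site, of type $\alpha$ say, prescribe a sign $\pm1$ for every $j\notin J(\alpha)$. Let $\min t_j$ be large, and put $m_j=\lfloor rt_j\rfloor$.

Then there are a family $\cP$ supported in $t\bD$ and disjoint compact semi-algebraic sets $B_\nu\subset\R^k$ with the following property. If $\nu$ has type $\alpha$, there is a homeomorphism from $B_\nu$ to $\prod_{j\in J(\alpha)}B_{\alpha_j,m_j}$ under which the sign of $P_j$ becomes the sign of $q_{\alpha_j,m_j}$ on the $j$-th factor for $j\in J(\alpha)$, and the prescribed sign for $j\notin J(\alpha)$.
\end{proposition}

\begin{proof}
Fix a site $\nu$. Its basis of $\Z^k$ gives monomial coordinates $z=(z^{(1)},\dots,z^{(s)})$ on the positive orthant. For $j\in J(\alpha)$ and a small $\theta_j>0$, write
\[
q_{\alpha_j,m_j}\big((z^{(j)}-\mathbf 1)/\theta_j\big)=\sum_{|b|\le m_j}c_b\,(z^{(j)})^b .
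\]
The projection of $t_jS_{\nu,j}$ to the $j$-th block has the form $b_0+rt_j\Sigma_{\alpha_j}$. Take the point of $t_jS_{\nu,j}$ above $b_0+b$ and round its coordinates down. This gives a lattice point $a(b)$. Its $j$-th block is $b$ plus a constant, and its later blocks do not depend on $b$. Put
\[
g_{\nu,j}=\sum_bc_b\,z^{a(b)}.
\]
For $j\notin J(\alpha)$, round the point $t_jS_{\nu,j}$ in the same way, and let $g_{\nu,j}$ be the resulting monomial with the prescribed sign.

Let $B'_\nu$ be the set of points with $z^{(j)}=\mathbf 1+\theta_jv^{(j)}$, where $v^{(j)}\in B_{\alpha_j,m_j}$ for $j\in J(\alpha)$. It lies in the positive orthant when the $\theta_j$ are small. Fix $\theta_j$ and let the earlier $\theta_l$ tend to $0$. Then $g_{\nu,j}$, divided by a fixed monomial, tends to $q_{\alpha_j,m_j}(v^{(j)})$ in the $C^1$ norm in the variables $v$.

The zero sets of the limit functions are transverse to each other and to all faces of the product of balls. By Thom's isotopy lemma, every $C^1$-close tuple of functions has the same sign pattern up to a homeomorphism of that product. Choosing the $\theta_j$ from the last to the first, we make $(g_{\nu,j})_j$ have the required sign pattern on $B'_\nu$. The pattern persists under small changes of the coefficients.

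Now regard the $g_{\nu,j}$ as functions of $x$. Write $\tau^\xi x=(\tau^{\xi_1}x_1,\dots,\tau^{\xi_k}x_k)$, and put
\[
P_j(x)=\sum_\nu\tau^{t_jh_{\nu,j}}\,g_{\nu,j}(\tau^{-\xi_\nu}x).
\]
If $a$ is an exponent of $g_{\nu,j}$, then $a/t_j$ is within $O(1/t_j)$ of $S_{\nu,j}$. For large $t_j$ it therefore lies in $\Delta_j$ and satisfies \eqref{eq:pack} strictly for $\nu'\ne\nu$. So $\cP$ is supported in $t\bD$, and for every site $\nu'$,
\[
\tau^{-t_jh_{\nu',j}}P_j(\tau^{\xi_{\nu'}}x)\longrightarrow g_{\nu',j}(x)\qquad(\tau\to+\infty)
\]
coefficientwise. Take $\tau$ large and $B_\nu=\tau^{\xi_\nu}B'_\nu$. These sets are disjoint because the $\xi_\nu$ are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:proofsharp}
The upper estimates follow from Theorem \ref{thm:upper}. All the $\bD^\alpha$ are positive, so the terms with $\alpha_0>0$ are $O(1/\min t_j)$ times the main sum.

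For the lower estimates, fix $\eta>0$ and use Proposition \ref{prop:glue}. At a site of type $\alpha$ we have $\prod_jm_j^{\alpha_j}\sim r^kt^\alpha$.

(1) By Lemma \ref{lem:block} and the multiplicativity of $\rho$,
\[
\sum_\sigma\rho(\RR(\sigma),B_\nu)\ge(1-o(1))\,2^{c(\alpha)}r^kt^\alpha .
\]
Sum over the sites using \eqref{eq:add} and Lemma \ref{lem:pack}(b), and then let $\eta\to0$.

(2) Let $S_\ell$ be the $\cP$-closed set where at least $\ell$ of the $P_j$ vanish. By Lemma \ref{lem:product}, the same summation gives
\[
b(S_\ell)\ge(1-\eta-o(1))\sum_\alpha\binom{c(\alpha)-1}{\ell-1}t^\alpha\bD^\alpha .
\]
The binomial coefficient equals $\beta_{c(\alpha)}$ when $\ell=\lceil c(\alpha)/2\rceil$. Averaging over $1\le\ell\le\lceil\min(k,s)/2\rceil$ proves the last assertion of (2), and with it the case $\min(k,s)\le2$.

If $s\ge8k$, we can use the best value of $\ell$ at every site. Choose vectors $\omega^{(\ell)}\in\{\pm1\}^s$, $1\le\ell\le\lceil k/2\rceil$, any two of which differ in more than $2k$ places. For instance, take rows of a Hadamard matrix whose order is the power of two in $(4k,8k]$, padded with ones. Let $T_\ell$ be the subset of $S_\ell$ on which at most $k$ of the inequalities $\omega^{(\ell)}_jP_j\ge0$ fail. The set $S=\bigcup_\ell T_\ell$ is $\cP$-closed.

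At a site of type $\alpha$, put $\ell=\lceil c(\alpha)/2\rceil$ and prescribe the signs $\omega^{(\ell)}_j$ for $j\notin J(\alpha)$. Since $|J(\alpha)|\le k$, on $B_\nu$ at most $k$ of the inequalities for $\omega^{(\ell)}$ fail. For every other $\omega^{(\ell')}$, more than $k$ of them fail. Hence $S\cap B_\nu=S_\ell\cap B_\nu$, and Lemma \ref{lem:product} gives
\[
\rho(S,B_\nu)\ge(1-o(1))\,\beta_{c(\alpha)}r^kt^\alpha .
\]
Sum over the sites as before. \qed

\subsection{Proofs of Theorems \ref{thm:multi} and \ref{thm:var}}
A \emph{generic product} of multi-degree $\dd$ is a product of generic real affine forms, $d_i$ of which are forms in the $i$-th block of variables.

\begin{proof}[Proof of Theorem \ref{thm:var}]
The convex hull $\Delta$ of the $\Delta_j$ is down-closed and contains $\Sigma_k$. The set $V$ is the zero set of $\sum P_j^2$, which is supported in $2\Delta$. Theorem \ref{thm:upper}(3) and monotonicity give
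\[
b(V,\F)\le(1+2+\dots+2^k)\,k!\,\vol\Delta\le2^{k+1}k!\,\vol\Delta .
\]
When the $\dd_j$ are equal, $k!\,\vol\Delta=D$.

In general, let $v\in\Delta$ maximize the product of the coordinates. Then $\Delta$ lies in the simplex $\{a\ge0:\sum a_i/v_i\le k\}$, so $k!\,\vol\Delta\le k^k\prod v_i\le e^kk!\prod v_i$. Moreover $v\in\sum\mu_j\Delta_j$ for some probability vector $\mu$. This sum is down-closed, so it contains the box $\prod[0,v_i]$. Therefore
\[
k!\prod v_i\le k!\,\vol\Big(\sum\mu_j\Delta_j\Big)=\sum_\alpha\frac{k!}{\alpha!}\mu^\alpha\bD^\alpha\le M .
\]

For the converse, choose $\alpha$ with $\bD^\alpha=M$. Let $P_j$ be the sum of the squares of $\alpha_j$ generic products of multi-degree $(\lfloor d_{ji}/2\rfloor)_i$. Then $V$ is finite, and its cardinality is \eqref{eq:bezout} with each $d_{ji}$ replaced by $\lfloor d_{ji}/2\rfloor\ge d_{ji}/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
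If $|J|=c$, the sum defining $N_J$ has $\binom kc$ terms, and each is at most $D$ by monotonicity. With Theorem \ref{thm:upper} this proves (1) and the upper bounds in (3). Since $\sum_c\binom sc\binom kc=\binom{s+k}k$, it also proves the upper bound in (2).

If $s<k$, then $\binom{s+k}k\le4^k$. The lower bound in (2) then follows from the variety with at least $3^{-k}D$ points given by Theorem \ref{thm:var}.

For $s\ge k$, let the $P_j$ be generic products of multi-degree $\dd$. The set where at least $k$ of them vanish is $\cP$-closed and has $\binom skD\ge4^{-k}\binom{s+k}kD$ points. Each of these points is a component of some $\RR(\sigma)$. This completes (2).

For (3) we use the same polynomials, as in \cite{BPR09}. Their factors define a product of $p$ generic hyperplane arrangements, which has
\[
\binom ki\frac{D}{k!}s^k+O(s^{k-1})
\]
faces of dimension $i$. Call a face \emph{exceptional} if its closure meets the intersection of two hyperplanes belonging to the same $P_j$. There are $O(s)$ such intersections, each consisting of $O(s^{k-2})$ faces, and a face lies in the closure of at most $3^k$ faces. So $O(s^{k-1})$ faces are exceptional. Every other face is a connected component of some $\RR(\sigma)$. This gives the lower bound for $\bs$.

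Finally, let $S$ be the set where at least $\ell=\lceil k/2\rceil$ of the $P_j$ vanish. It is a union of faces, and it contains a non-exceptional face exactly when that face has dimension at most $k-\ell$. Intersect $S$ with a large cube. This preserves the homotopy type and creates $O(s^{k-1})$ boundary cells. Hence
\[
\chi(S)=\sum_{i=0}^{k-\ell}(-1)^i\binom ki\frac D{k!}s^k+O(s^{k-1})=\pm\frac{\beta_kD}{k!}s^k+O(s^{k-1}),
\]
and $b(S,\F)\ge|\chi(S)|$.
\end{proof}

\section{Open problems and future directions}\label{sec:open}
\begin{enumerate}
\item For closed sets with $k\ge3$ and $3\le s<8k$, we determine the leading term under dilation only within a factor $\lceil\min(k,s)/2\rceil$. What is its exact value?
\item We do not determine the exact leading term for varieties. Proposition \ref{prop:glue} shows that the common zeros of the $P_j$, $j\in J$, can have total Betti number at least $(1-o(1))\sum_{J(\alpha)=J}t^\alpha\bD^\alpha$, where $\alpha\in\N^s$. Theorem \ref{thm:upper}(3) bounds every variety by the sum of these quantities over $J$, up to lower order terms. For different polytopes, is the true answer their maximum?
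\item Theorem \ref{thm:sharp} is proved only over $\Z_2$, because it uses Theorem \ref{thm:IV}. Does it hold over every field?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, \emph{Adv. Math.} 225 (2010).
\bibitem{BLT} S. Basu, A. Lerario and M. Testa, Thom--Milnor bounds for smooth manifolds, arXiv:2509.14079.
\bibitem{BPR05} S. Basu, R. Pollack and M.-F. Roy, On the Betti numbers of sign conditions, \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{BPRbook} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BPR09} S. Basu, R. Pollack and M.-F. Roy, An asymptotically tight bound on the number of semi-algebraically connected components of realizable sign conditions, \emph{Combinatorica} 29 (2009).
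\bibitem{BR} S. Basu and A. Rizzie, Multi-degree bounds on the Betti numbers of real varieties and semi-algebraic sets and applications, \emph{Discrete Comput. Geom.} 59 (2018); arXiv:1507.03958.
\bibitem{BLR} R. Benedetti, F. Loeser and J.-J. Risler, Bounding the number of connected components of a real algebraic set, \emph{Discrete Comput. Geom.} 6 (1991).
\bibitem{Be} D. N. Bernstein, The number of roots of a system of equations, \emph{Funct. Anal. Appl.} 9 (1975).
\bibitem{Bert} B. Bertrand, Asymptotically maximal families of hypersurfaces in toric varieties, \emph{Geom. Dedicata} 118 (2006).
\bibitem{BK} A. Bj\"orner and G. Kalai, An extended Euler--Poincar\'e theorem, \emph{Acta Math.} 161 (1988).
\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem{HS} B. Huber and B. Sturmfels, A polyhedral method for solving sparse polynomial systems, \emph{Math. Comp.} 64 (1995).
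\bibitem{IV} I. Itenberg and O. Viro, Asymptotically maximal real algebraic hypersurfaces of projective space, \emph{Proceedings of the 13th G\"okova Geometry-Topology Conference} (2006), 91--105.
\bibitem{M} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964).
\bibitem{OP} I. G. Petrovski\u{\i} and O. A. Ole\u{\i}nik, On the topology of real algebraic surfaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949).
\bibitem{Ro} J. M. Rojas, Some speed-ups and speed limits for real algebraic geometry, \emph{J. Complexity} 16 (2000).
\bibitem{St} B. Sturmfels, Viro's theorem for complete intersections, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 21 (1994).
\bibitem{T} R. Thom, Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles, in \emph{Differential and Combinatorial Topology}, Princeton Univ. Press, 1965.
\bibitem{WZ} D. Wan and D. Zhang, Betti number bounds for varieties and exponential sums, arXiv:2501.12623.
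\end{thebibliography}
\end{document}
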